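\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}
\begin{center}
{\Large\bf Lepton flavour violation in the minimal $S_3\times Z_2$ model
with an arbitrary vacuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lepton flavour violation in the minimal $S_3\times Z_2$ model has been
estimated for one vacuum and one solution of the charged lepton mass
equations, a choice now excluded by the reactor angle. We treat an arbitrary
complex vacuum. Exact sum rules for the Yukawa matrices give upper bounds on
the tree-level three-lepton decays that hold for every solution, every mixing
of the scalars and more than $99\%$ of the vacuum directions. We then show
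that the model accommodates the normal neutrino mass ordering and all six
oscillation parameters, with $S_3$-invariant Yukawa couplings and Majorana
masses. The data fix the vacuum direction and the neutrino mass scale,
$m_{\beta\beta}|\sin\delta|\approx18$~meV, and hence the flavour changing
couplings up to one normalization. In this solution a single scalar parameter
controls both $\tau^-\to\mu^+e^-e^-$ and the contribution of flavour changing
neutral scalars to the muon anomaly. The limit on the decay bounds that
contribution by $3\times10^{-14}$, compared with the earlier ceiling of
$1.7\times10^{-10}$.
\end{abstract}
\begin{center}
PACS numbers: 11.30.Hv, 14.60.Pq, 12.60.Fr, 13.35.-r
\end{center}

\section{Introduction}

Oscillation experiments now determine the neutrino mass splittings and the
leptonic mixing angles to a few per cent or better. A recent global analysis
finds $\sin^2\theta_{13}\simeq0.022$ and prefers the normal mass ordering at
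$3.9\sigma$~\cite{bari}. A flavour model must pass these tests before its
predictions for rare lepton decays can be used.

The permutation group $S_3$ is one of the oldest candidates for a flavour
symmetry~\cite{pakvasa}. Kubo, Mondrag\'on, Mondrag\'on and
Rodr\'{\i}guez-J\'auregui~\cite{kmmr} built a model with three Higgs doublets
on it, with an additional $Z_2$ acting in the leptonic sector. Mondrag\'on,
Mondrag\'on and Peinado~\cite{mmp1,mmp} expressed its Yukawa matrices through
the charged lepton masses. They found six flavour changing neutral current
(FCNC) processes to be strongly suppressed, and estimated the largest FCNC
contribution to the muon anomaly as $1.7\times10^{-10}$. These results assume
$\langle H_1\rangle=\langle H_2\rangle$ and a particular hierarchy of the
couplings. The same assumptions give $\sin\theta_{13}\simeq0.0034$ and an
inverted spectrum~\cite{kubo}.

Gonz\'alez Canales, Mondrag\'on and Mondrag\'on~\cite{canales} obtained a
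realistic $\theta_{13}$ by splitting the masses of the right-handed neutrino
doublet, which $S_3$ forbids. Soft breaking of $S_3$ in the Higgs potential
was used in~\cite{kos} to make the extra scalars heavy, and complex vacua were
studied in~\cite{teshima,babu}. Babu, Wu and Xu~\cite{babu} fitted both
orderings numerically. They do not impose the $Z_2$, so they have four more
complex leptonic couplings, and their study of FCNC concerns the quarks.
Amplitudes of order $m_\mu m_\tau$ for three-lepton $\tau$ decays, and the
channel $\tau^-\to\mu^+e^-e^-$, are familiar from Ma's models with cyclic
symmetry and lepton triality~\cite{ma}.

In this paper we keep the $S_3\times Z_2$ Yukawa couplings and Majorana masses
of~\cite{kmmr,mmp} and leave the vacuum free. We replace the estimates of
three-lepton decays in~\cite{mmp} by inequalities that require no expansion of
the mass matrix and no assumption on scalar mixing. We also find a solution
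with normal ordering and the observed $\theta_{13}$, give necessary and
sufficient conditions for it to reproduce the oscillation data, and compute
its FCNC rates and its contribution to the muon anomaly. To our knowledge
neither the bounds nor this solution have been given before. As
in~\cite{mmp}, mass matrices and three-body decays are treated at tree level
and dipole moments at one loop. All numbers follow by substitution in the
displayed formulae.

\section{The model and its vacuum}

The fields $L$, $e_R$, $\nu_R$ and $H$ each consist of an $S_3$ doublet,
with index $I=1,2$, and a singlet ($L_3$, $e_{3R}$, $\nu_{3R}$, $H_S$). Only
$H_S$ and $\nu_{3R}$ are odd under $Z_2$. With $\kappa=\sigma_1$,
$\eta=\sigma_3$ and $\tilde H=i\sigma_2H^*$, the leptonic terms
are~\cite{kmmr}
\be
\begin{split}
-{\cal L}={}&Y_2^e\,\bar L_I(\kappa_{IJ}H_1+\eta_{IJ}H_2)e_{JR}
 +Y_4^e\,\bar L_3H_Ie_{IR}+Y_5^e\,\bar L_IH_Ie_{3R}\\
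&+Y_2^\nu\,\bar L_I(\kappa_{IJ}\tilde H_1+\eta_{IJ}\tilde H_2)\nu_{JR}
 +Y_4^\nu\,\bar L_3\tilde H_I\nu_{IR}+Y_3^\nu\,\bar L_3\tilde H_S\nu_{3R}\\
&+\tfrac12M_1\nu_{IR}^TC\nu_{IR}+\tfrac12M_3\nu_{3R}^TC\nu_{3R}+\text{h.c.}
\end{split}
\label{lag}
\ee
The $Z_2$ is a selection rule for these terms only. Following~\cite{kubo,mmp},
we neglect its radiative violation.

As in~\cite{babu}, the potential has an $S_3$-invariant quartic part $V_4>0$
and an arbitrary Hermitian matrix $\mu^2$ of soft terms. Any vector
$V=(v_1,v_2,v_S)$ of neutral expectation values can then be made a minimum.
Indeed, the equation $\mu^2V=-\partial V_4/\partial V^*$ has a Hermitian
solution because $V^\dagger\partial V_4/\partial V^*=2V_4$ is real. Adding to
$\mu^2$ a large multiple of the projector orthogonal to $V$ preserves this
equation and makes all physical squared masses positive. We write
$v_D^2=|v_1|^2+|v_2|^2$ and $v^2=v_D^2+|v_S|^2=(174.1~\text{GeV})^2$.

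For every doublet, including $\bar L$, we use the familiar complex components
$x_\pm=(x_2\pm ix_1)/\sqrt2$ (see, e.g., \cite{chen}). The quadratic and cubic
invariants in (\ref{lag}) become $x_+y_-+x_-y_+$ and
$-\sqrt2(x_+y_+z_++x_-y_-z_-)$. By a hypercharge rotation and, if needed, the
$S_3$ reflection $+\leftrightarrow-$, the vacuum can be written as
\be
u\equiv\frac{\langle H_+^0\rangle}{v_D}=\sqrt{\frac{1+\epsilon}{2}}\,e^{i\psi/6},
\qquad
w\equiv\frac{\langle H_-^0\rangle}{v_D}=\sqrt{\frac{1-\epsilon}{2}}\,e^{-i\psi/6},
\qquad 0\le\epsilon\le1 .
\ee
The ratio $v_1/v_2$ is real when $\epsilon=0$. The vacuum of~\cite{mmp} has
$\epsilon=0$ and $\psi=3\pi/2$. We shall need $\sigma=\sqrt{1-\epsilon^2}$,
$r=|uw|^2=\sigma^2/4$ and
\be
t_0=u^3+w^3,\quad t_1=u^2w^*-w^2u^*,\quad
t_2=uw^{*2}+wu^{*2},\quad t_3=u^{*3}-w^{*3}.
\ee
Substitution gives
\be
\begin{gathered}
|t_1|^2=\tfrac14\sigma^2(1-\sigma\cos\psi),\qquad
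|t_0|^2+|t_1|^2=\tfrac12(1+\epsilon^2),\\
|t_0|^2-|t_2|^2=|t_3|^2-|t_1|^2=\epsilon^2,\\
t_0t_1=\tfrac14\sigma\left[\epsilon(2\cos\psi-\sigma)+i(1+\epsilon^2)\sin\psi\right].
\end{gathered}
\label{tid}
\ee
Finally, we define $\Phi_\parallel$ and $\Phi_\perp$ by
$H_+=u\Phi_\parallel-w^*\Phi_\perp$ and $H_-=w\Phi_\parallel+u^*\Phi_\perp$,
so that $\langle\Phi_\parallel^0\rangle=v_D$ and $\langle\Phi_\perp^0\rangle=0$.

\section{The lepton mass matrices for an arbitrary vacuum}

\begin{center}{\it Charged leptons}\end{center}

In the basis $(+,-,3)$ the mass matrix is
\be
M(u,w)=\begin{pmatrix}Au&0&Bw\\0&Aw&Bu\\Cw&Cu&0\end{pmatrix},
\label{Me}
\ee
where $(A,B,C)=v_D(-\sqrt2Y_2^e,Y_5^e,Y_4^e)$. These three parameters are made
positive by rephasing $e_{IR}$, $e_{3R}$ and $L_3$. Transposition interchanges
$B$ and $C$. The sums of the squared moduli of the minors of order one, two
and three give
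\begin{align}
S&\equiv m_e^2+m_\mu^2+m_\tau^2=A^2+B^2+C^2,\label{inv1}\\
E&\equiv m_e^2m_\mu^2+m_e^2m_\tau^2+m_\mu^2m_\tau^2=f(A^2)+B^2C^2,\label{inv2}\\
m_em_\mu m_\tau&=ABC\,|t_0|,\label{inv3}
\end{align}
with $f(y)=ry^2+(1-2r)\,y(S-y)$. Thus $A^2$ solves the cubic equation
\be
A^2\,[E-f(A^2)]=m_e^2m_\mu^2m_\tau^2/|t_0|^2 ,
\label{cubic}
\ee
and $B^2$, $C^2$ follow from their sum and product. For a given vacuum there
are at most six solutions and no continuous freedom.

Put $\bar m^2=m_e^2+m_\mu^2$, so that $E\le S\bar m^2$ and
$\bar m^2/S=3.523\times10^{-3}$. We claim that every solution satisfies
\be
A^2+2\min(B^2,C^2)\le2.03\,\bar m^2\qquad\text{if}\quad|uw|\ge0.06 .
\label{hier}
\ee
The condition on $|uw|$ removes only $\epsilon>0.9927$, which is less than
$0.8\%$ of the sphere of vacuum directions.

To prove (\ref{hier}), note that $f$ is concave because $r\le1/4$. Both
$f(S)=rS^2$ and $f(S/2)=(1-r)S^2/4$ exceed $S\bar m^2$, whereas
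$f(A^2)\le S\bar m^2$ by (\ref{inv2}). Hence $A^2<S/2$. It follows that
$f(A^2)\ge A^2S/4$ and so $A^2\le4\bar m^2$. Suppose $B\ge C$, so that
$B^2\ge0.49S$. Since $1-2r\ge1/2$, eq.~(\ref{inv2}) implies
$A^2+2C^2\le2S\bar m^2/B^2$. This gives first $A^2+2C^2\le4.1\bar m^2$, then
$B^2\ge0.9855S$, and on a second application (\ref{hier}). The case $C\ge B$
follows by transposition.

When $m_e/|t_0|\ll m_\mu$, the cubic has the two small roots
$A\simeq m_e/|t_0|$ and $A\simeq m_\mu/\sqrt{1-2r}$.
References~\cite{kmmr,mmp,kubo} use the second, with $B\simeq m_\tau$, which
makes $e_L$ the singlet. The first root gives
\be
A\simeq m_e/|t_0|,\qquad B\simeq m_\mu,\qquad C\simeq m_\tau ,
\label{tausol}
\ee
with relative corrections of order $A^2/m_\mu^2$. We call this the
\emph{$\tau$-singlet solution}. To diagonalize it we use the orthonormal bases
\be
\begin{array}{llll}
\text{left:}&(u^*,-w^*,0),&(w,u,0),&(0,0,1),\\
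\text{right:}&(u,-w,0),&(0,0,1),&(w^*,u^*,0).
\end{array}
\label{basis}
\ee
In these bases $M$, and the matrix $N\equiv M(-w^*,u^*)$ that multiplies
$\Phi_\perp/v_D$, are exactly
\be
M=\begin{pmatrix}At_0&0&At_1\\At_1&B&At_2\\0&0&C\end{pmatrix},\qquad
N=\begin{pmatrix}-At_1&B&-At_2\\-At_2&0&At_3\\C&0&0\end{pmatrix}.
\label{MN}
\ee
To first order in $A$, the remaining rotations are $U_L=1+X$ and $U_R=1+Y$,
where the anti-Hermitian matrices $X$ and $Y$ have the independent nonzero
entries
\be
X_{e\tau}=\frac{At_1}{C},\quad X_{\mu\tau}=\frac{ACt_2}{C^2-B^2},\quad
Y_{\mu e}=-\frac{At_1}{B},\quad Y_{\mu\tau}=\frac{ABt_2}{C^2-B^2}.
\label{XY}
\ee
The left basis in (\ref{basis}) is therefore $(e,\mu,\tau)$ up to angles of
order $m_e/m_\tau\simeq3\times10^{-4}$, for the values $|t_0|\simeq0.7$ found
below. We neglect these angles in the neutrino mixing matrix.

\begin{center}{\it Neutrinos}\end{center}

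In the basis $(+,-,3)$ the Dirac matrix has rows $(A'w^*,0,0)$, $(0,A'u^*,0)$
and $(C'u^*,C'w^*,d)$, where $A'=-\sqrt2v_DY_2^\nu$, $C'=v_DY_4^\nu$ and
$d=v_S^*Y_3^\nu$. The Majorana matrix is $M_1\sigma_1\oplus M_3$. Up to an
overall sign, the see-saw formula gives
\be
M_\nu=\begin{pmatrix}m_0\sigma_1&p\\p^T&W\end{pmatrix},\qquad
p=Z\begin{pmatrix}w^{*2}\\u^{*2}\end{pmatrix}.
\label{Mnu0}
\ee
For $uw\neq0$ the parameters $m_0=A'^2u^*w^*/M_1$, $Z=A'C'/M_1$ and
$W=2C'^2u^*w^*/M_1+d^2/M_3$ are independent. In the flavour basis of the
$\tau$-singlet solution this becomes
\be
M_\nu=\begin{pmatrix}-m_0\sigma&m_0\epsilon&-Zt_1^*\\
m_0\epsilon&m_0\sigma&Zt_0^*\\-Zt_1^*&Zt_0^*&W\end{pmatrix}.
\label{Mnu}
\ee
Rephasing the flavour states makes $m_0$ and $Z$ positive. Six real parameters
then describe three masses, three angles and three phases.

\begin{center}{\it The vacuum in terms of the oscillation parameters}\end{center}

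Let $U$ be the lepton mixing matrix. Oscillations determine
$\cH=M_\nu M_\nu^\dagger=U\diag(m_i^2)U^\dagger$ up to rephasing and up to a
multiple of the identity. By (\ref{Mnu0}), the $(e,\mu)$ block of $\cH$ is
$m_0^2+pp^\dagger$. Thus $m_0^2$ is the smaller eigenvalue of this block, and
the data fix $p=(p_e,p_\mu)$ up to phases. Define
\be
\begin{gathered}
P=|p_e|^2+|p_\mu|^2,\qquad
a=\frac{p_e^*\cH_{e\tau}+p_\mu^*\cH_{\mu\tau}}{P},\qquad
b=\frac{p_\mu\cH_{e\tau}-p_e\cH_{\mu\tau}}{P},\\
\Theta=\arg(a\,b^*p_ep_\mu),\qquad D=P+|a|^2-|b|^2-(\cH_{\tau\tau}-m_0^2).
\end{gathered}
\label{data}
\ee
We assume $abp_ep_\mu\ne0$, as is the case for the data. The six numbers
$|p_e|$, $|p_\mu|$, $|a|$, $|b|$, $\Theta$, $D$ are invariant under rephasing
and do not depend on the absolute mass scale. They also determine $\cH-m_0^2$
up to rephasing. To see this, make $p_e$, $p_\mu$ and $a$ positive and use
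$\cH_{e\tau}=ap_e+bp_\mu^*$ and $\cH_{\mu\tau}=ap_\mu-bp_e^*$.

\emph{The matrix (\ref{Mnu}) reproduces a given set of oscillation parameters
if and only if the equations}
\begin{align}
\sigma\cos\psi&=1-\frac{2|p_e|^2}{P}\,\frac{1+\epsilon^2}{1-\epsilon^2},
\label{c1}\\
(1-\epsilon^2)\cos(\Theta+\vartheta)&=\frac{\epsilon D}{|a||b|},
\qquad\vartheta\equiv\arg(-t_0t_1),\label{c2}
\end{align}
\emph{have a solution $(\epsilon,\psi)$ with $0<\epsilon<1$. The remaining
parameters are then}
\be
m_0=\frac{1+\epsilon^2}{2\epsilon}|b|,\qquad Z^2=\frac{2P}{1+\epsilon^2},\qquad
W^*=|a|e^{i(\Theta+\vartheta)}-\frac{1-\epsilon^2}{2\epsilon}|b| .
\label{c3}
\ee

For the proof, observe that (\ref{Mnu0}) and (\ref{Mnu}) differ by an $SU(2)$
rotation of the first two indices, which leaves $P$, $a$ and $b$ unchanged. In
the basis of (\ref{Mnu0}) the off-diagonal column of $\cH$ is
$m_0\sigma_1p^*+W^*p$, and $\cH_{\tau\tau}=P+|W|^2$. Therefore
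\be
P=\frac{1+\epsilon^2}{2}Z^2,\quad
a=W^*+m_0\frac{1-\epsilon^2}{1+\epsilon^2},\quad
b=\frac{2\epsilon\,m_0}{1+\epsilon^2},\quad
D=2m_0\frac{1-\epsilon^2}{1+\epsilon^2}\,\mathrm{Re}\,a .
\label{model}
\ee
From (\ref{Mnu}) we have $|p_e|^2=Z^2|t_1|^2$, which is (\ref{c1}) by
(\ref{tid}). We also have $p_ep_\mu=-Z^2(t_0t_1)^*$, so that
$\arg a=\Theta+\vartheta$. Equations (\ref{model}) are then equivalent to
(\ref{c2}) and (\ref{c3}). Conversely, given a solution of (\ref{c1}) and
(\ref{c2}), the choice (\ref{c3}) reproduces all six invariants, and hence the
oscillation parameters.

A real vacuum cannot work. It gives $b=0$, so that $(p_\mu^*,-p_e^*,0)$ is an
eigenvector of $\cH$ and one element $U_{\tau i}$ vanishes.

\section{Neutrino masses and mixings}

We take the best-fit values for normal ordering from~\cite{bari},
\be
\begin{gathered}
\Delta m^2_{21}=74.65~\text{meV}^2,\qquad\Delta m^2_{31}=2509~\text{meV}^2,\\
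\sin^2\theta_{12}=0.3047,\quad\sin^2\theta_{13}=0.02218,\quad
\sin^2\theta_{23}=0.4908 .
\end{gathered}
\label{fit}
\ee
For the Dirac phase we use the best fit $\delta=1.186\pi$, the upper end
$1.343\pi$ of its $1\sigma$ range, and $1.5\pi$, which lies within $2\sigma$.
In these cases (\ref{c2}) forces $\epsilon<0.042$. In that interval
$|\vartheta|$ increases slowly from $90^\circ$, roughly as $\pi/2+2\epsilon$.
For $\sin\psi>0$ the left side of (\ref{c2}) is negative. For $\sin\psi<0$ it
is positive and decreasing, so there is exactly one solution. It is given in
Table~\ref{tab1}.

\begin{table}[t]
\caption{\label{tab1}The invariants (\ref{data}) for the values (\ref{fit}),
and the resulting vacuum and masses. Masses are in meV.}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$\delta/\pi$&1.186&1.343&1.5\\ \hline
$m_0^2-m_1^2$&31.36&27.71&22.93\\
$P$&1250.2&1255.7&1262.8\\
$|p_e|^2$&46.53&50.19&54.96\\
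$|a|$&34.85&34.73&34.56\\
$|b|$&1.467&1.431&1.360\\
$D$&1223.4&1214.6&1203.4\\
$\Theta$&$-33.86^\circ$&$-61.29^\circ$&$-87.75^\circ$\\ \hline
$\epsilon$&0.02156&0.0343&0.0387\\
$\psi$&$-22.2^\circ$&$-23.0^\circ$&$-24.0^\circ$\\
$\vartheta$&$92.78^\circ$&$94.22^\circ$&$94.49^\circ$\\
$\rho=|t_1/t_0|$&0.197&0.204&0.213\\ \hline
$m_1$&33.6&20.2&16.9\\
$m_1+m_2+m_3$&129&96&89\\
$m_{\beta\beta}=m_0\sigma$&34.0&20.9&17.6\\ \hline
\end{tabular}
\end{center}
\end{table}

At the best fit the vacuum has $v_1/v_2\simeq-0.065-0.011i$, and
\be
M_\nu=\begin{pmatrix}
-34.021&0.734&-0.374-6.811i\\
0.734&34.021&34.694+0.220i\\
-0.374-6.811i&34.694+0.220i&-16.005-29.848i
\end{pmatrix}\text{meV}.
\label{example}
\ee
This example can be checked without the preceding argument. With
$m_1^2=1126.6$~meV$^2$, the matrix $M_\nu M_\nu^\dagger-m_1^2$ has diagonal
$(77.9,\,1235,\,1271)$~meV$^2$. Its $e\mu$, $e\tau$ and $\mu\tau$ entries have
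moduli $(236.7,\,281.4,\,1201)$~meV$^2$, and
$\arg(\cH_{e\mu}\cH_{\mu\tau}\cH_{\tau e})=-6.05^\circ$. The same values
follow from (\ref{fit}) with $\delta=1.186\pi$ in the standard
parametrization.

The mass scale has a simple origin. Let $q=|U_{\tau3}|^2$. For
$\Delta m^2_{21}\to0$ one finds $|a|^2=q\,\Delta m^2_{31}$ and
$D=(1-q)\Delta m^2_{31}$. The table shows that $\Theta\simeq\pi-\delta$ and
$\vartheta\simeq\pi/2$. The last relation in (\ref{model}) then becomes
\be
m_{\beta\beta}\,|\sin\delta|\approx
\frac{1-q}{2\sqrt q}\sqrt{\Delta m^2_{31}}=17.8~\text{meV},
\label{rule}
\ee
which agrees with the three columns to $6\%$. Near $\sin\delta=0$ the exact
condition (\ref{c2}) must be used. If the singlet is $e_L$, as in the earlier
work, the same reasoning applies with $q=\sin^2\theta_{13}$. Normal ordering
then requires $m_0\gtrsim0.16$~eV even for a complex vacuum. The choice
(\ref{tausol}) lowers this scale by an order of magnitude.

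There is also a lower bound that is independent of $\delta$. Eigenvalue
interlacing gives $|(M_\nu)_{\mu\mu}|\le m_0\le m_2$, and the triangle
inequality gives
$|(M_\nu)_{\mu\mu}|\ge m_3|U_{\mu3}|^2-m_2(1-|U_{\mu3}|^2)$. For the values
(\ref{fit}) these imply
\be
m_2\ge16.4~\text{meV},\qquad m_1+m_2+m_3\ge82~\text{meV}.
\ee
The solution therefore conflicts with the DESI limit of $64$~meV obtained in
$\Lambda$CDM~\cite{desi1}. All three columns satisfy the limit of $166$~meV
obtained from DESI and CMB data with evolving dark energy~\cite{desi2}. The
values of $m_{\beta\beta}$ lie below or near the strongest end of the
KamLAND-Zen limit, $28$--$122$~meV~\cite{kz}.

\section{Flavour changing neutral currents}

\begin{center}{\it Sum rules and bounds for a general vacuum}\end{center}

We return to an arbitrary solution of (\ref{inv1})--(\ref{inv3}). In the mass
basis the neutral scalars couple through
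\be
-{\cal L}=\frac1{v_D}\,\bar\ell_L\left(\hat M\,\Phi_\parallel^0
+\hat N\,\Phi_\perp^0\right)\ell_R+\text{h.c.},
\ee
with $\hat M=\diag(m_e,m_\mu,m_\tau)$. All flavour change is contained in
$\hat N$, the matrix $N$ in this basis.

Write $M=uM_++wM_-$ and $N=-w^*M_++u^*M_-$. By (\ref{Me}), the matrices
$M_\pm$ have no nonzero entry in the same position, and each has one nonzero
entry in every row and column. In the basis $(+,-,3)$ it follows that
\be
M^\dagger M+N^\dagger N=\diag(A^2+C^2,\;A^2+C^2,\;2B^2),\qquad
\mathrm{Tr}\,M^\dagger N=0 .
\label{schur}
\ee
Moreover, $\mathrm{Tr}\,M^{-1}N$ is the logarithmic derivative of
$\det M=-ABC\,(u^3+w^3)$ in the direction $(-w^*,u^*)$. We obtain three exact
sum rules,
\be
\sum_{ij}|\hat N_{ij}|^2=S,\qquad
\sum_im_i\hat N_{ii}=0,\qquad
\sum_i\frac{\hat N_{ii}}{m_i}=-\frac{3t_1}{t_0},
\label{sum}
\ee
where $i,j=e,\mu,\tau$. The weight $S$ is distributed very unevenly.
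\emph{For every vacuum with $|uw|\ge0.06$ and every solution with $B\ge C$,}
\be
\sum_{i}\left(|\hat N_{ie}|^2+|\hat N_{i\mu}|^2\right)\le5.2\,m_\mu^2,\qquad
|\hat N_{e\tau}|^2+|\hat N_{\mu\tau}|^2\ge m_\tau^2-4.2\,m_\mu^2 .
\label{main}
\ee
\emph{For $C\ge B$ the same inequalities hold for $\hat N^T$.} Thus the
couplings within the $(e,\mu)$ block are at most of order $m_\mu$, while a
flavour changing coupling of order $m_\tau$ is always present.

To prove (\ref{main}), write
$M^\dagger M=\left(\begin{smallmatrix}K&g\\g^\dagger&B^2\end{smallmatrix}\right)$.
Here $K\ge0$, $\mathrm{Tr}\,K=A^2+C^2$, $|g|^2=2rA^2B^2$ and $B\le m_\tau$.
Let $(z,z_3)$ be the unit eigenvector that describes $\tau_R$. From
$(m_\tau^2-K)z=gz_3$ and (\ref{hier}),
\be
2B^2|z|^2\le\frac{A^2B^4}{(m_\tau^2-A^2-C^2)^2}\le1.015\,A^2 .
\ee
By unitarity, $|z|^2$ is also the total singlet weight of $e_R$ and $\mu_R$.
The trace of the first relation in (\ref{schur}) over these two states shows
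that the first sum in (\ref{main}) equals
\be
2(A^2+C^2)+(2B^2-A^2-C^2)|z|^2-\bar m^2
\le3.015\,(A^2+2C^2)-\bar m^2\le5.13\,m_\mu^2 .
\ee
The second sum rule and the Cauchy--Schwarz inequality now give
$|\hat N_{\tau\tau}|^2\le5.13\,m_\mu^2\bar m^2/m_\tau^2<0.02\,m_\mu^2$. The
first sum rule then gives the second inequality in (\ref{main}).

The constant $5.2$ is nearly optimal. For the matrices of~\cite{mmp}, $\hat N$
equals $v_1(\tilde Y^{E1}_m-\tilde Y^{E2}_m)$ up to phases. It has
$|\hat N_{\mu e}|\simeq2m_\mu$ and $|\hat N_{\tau\mu}|\simeq m_\mu$, so the
sum is close to $5m_\mu^2$. Some restriction on the vacuum is also necessary:
at $w=0$ the solution $(A,B,C)=(m_\tau,m_\mu,m_e)$ has
$|\hat N_{\mu e}|=m_\tau$.

We now turn (\ref{main}) into bounds on rates. Expand
$\Phi_\perp^0=\sum_kR_kh_k/\sqrt2$ and
$\Phi_\parallel^0=v_D+\sum_kR'_kh_k/\sqrt2$ in the six real neutral fields.
The vectors $R$, $R^*$, $R'$, $R'^*$, divided by $\sqrt2$, are orthonormal,
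and $R$ has no Goldstone component. Let $M_{h_k}\gg m_\tau$ be the physical
masses and $M_{\min}$ the smallest of them. We define
\be
\frac1{\Lambda^2}=\frac{v^2}{v_D^2}\sum_k\frac{|R_k|^2}{2M_{h_k}^2},\qquad
\Lambda_0=\frac{v_D}{v}M_{\min}\le\Lambda .
\label{Lambda}
\ee
The benchmark of~\cite{mmp} corresponds to $\Lambda=98$~GeV. Let
$G_1,\dots,G_4$ be the zero-momentum propagators from $\Phi_\perp^0$ to
$\Phi_\perp^{0*}$, $\Phi_\parallel^{0*}$, $\Phi_\perp^0$, $\Phi_\parallel^0$,
multiplied by $v^2/v_D^2$. They are the components of the vector
$(v^2/v_D^2)R_k/(\sqrt2M_{h_k}^2)$ along the four orthonormal vectors. Hence
$G_1=\Lambda^{-2}$ and $|G_3|\le G_1$, and Bessel's inequality gives
$\sum_n|G_n|^2\le\Lambda_0^{-4}$.

The decay of $\tau_R$ into three light leptons is described by
\be
\frac{\hat N_{i\tau}}{v^2}\,(\bar\ell_{iL}\tau_R)
\left[\bar\ell_R(G_1\hat N^\dagger+G_2\hat M)\ell_L
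+\bar\ell_L(G_3\hat N+G_4\hat M)\ell_R\right],
\label{eff}
\ee
with the matrices in the bracket restricted to the $(e,\mu)$ block. For
$\tau_L$ the prefactor is $\hat N_{\tau i}^*(\bar\ell_{iR}\tau_L)/v^2$ and the
bracket is Hermitian conjugated. We neglect final-state masses in the
kinematics, so the four chiral structures do not interfere.

A scalar operator with coefficient $c/v^2$ and distinguishable final particles
gives the width $|c|^2m_\tau^5/(6144\pi^3v^4)$. Its branching ratio is
${\cal B}_e|c|^2/4$, where ${\cal B}_e=\Br(\tau\to e\nu\bar\nu)=0.178$. When
the two outgoing negative leptons have the same chirality, antisymmetrization
increases the flavour-summed rate by at most a factor of two. Applying the
Cauchy--Schwarz inequality to the bracket in (\ref{eff}) and using
(\ref{main}), we find that the sum over all six three-lepton channels obeys
\be
\sum\Br(\tau\to3\ell)\le\frac{{\cal B}_e\,S\,(5.2m_\mu^2+\bar m^2)}{2\Lambda_0^4}
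\le3.2\,{\cal B}_e\frac{m_\mu^2m_\tau^2}{\Lambda_0^4}
\le8.3\times10^{-11}\left(\frac{125~\text{GeV}}{\Lambda_0}\right)^4 .
\label{taubound}
\ee
With $\rho=|t_1/t_0|$, the third sum rule in (\ref{sum}) gives
$|\hat N_{ee}|\le(3\rho+2.3)m_e$. The same argument then yields
\be
\Br(\mu\to3e)\le2.6\left[(3\rho+2.3)^2+1\right]\frac{m_e^2m_\mu^2}{\Lambda_0^4}.
\label{mubound}
\ee
These bounds hold for every solution with $|uw|\ge0.06$ and for arbitrary
scalar mixing, including CP-violating mixing.

The bound (\ref{taubound}) is close to being saturated in the setting
of~\cite{mmp}. For degenerate scalars the couplings $\hat N_{\mu\tau}$ and
$\hat N_{\mu e}$ of that solution give
$\Br(\tau^-\to e^-\mu^-\mu^+)\simeq{\cal B}_em_\mu^2m_\tau^2/\Lambda^4$, or
$7\times10^{-11}$ at its benchmark. This channel was not considered there, and
it exceeds all those that were by more than two orders of magnitude.

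\begin{center}{\it Rates in the $\tau$-singlet solution}\end{center}

From (\ref{MN}) and (\ref{XY}), to first order in $A$ and omitting relative
corrections of order $m_\mu^2/m_\tau^2$,
\be
U_L^\dagger NU_R\simeq\begin{pmatrix}-3At_1&B&-At_2\\-2At_2&0&At_3\\
C&ACt_1^*/B&0\end{pmatrix},\qquad
|\hat N|\simeq\begin{pmatrix}3\rho m_e&m_\mu&m_e\\2m_e&0&\rho m_e\\
m_\tau&\rho\,x\,m_\tau&0\end{pmatrix},
\label{Nhat}
\ee
where $x=m_e/m_\mu$. In the second form we dropped the terms $\epsilon^2$ in
the second line of (\ref{tid}). The single parameter $\rho$ is measured in
oscillations, since (\ref{Mnu}) gives
\be
\rho=\frac{|p_e|}{|p_\mu|}\;\longrightarrow\;
\frac{\tan\theta_{13}}{\sin\theta_{23}}\qquad(\Delta m^2_{21}\to0).
\ee
Its values are listed in Table~\ref{tab1}.

The decay $\tau^-\to\mu^+e^-e^-$ needs two flavour changing vertices, so $G_2$
and $G_4$ do not enter. The leading term in (\ref{eff}) is
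$G_1\hat N_{\tau e}^*\hat N_{e\mu}$. Since $|G_3|\le G_1$, the other terms
change the rate only at relative order $x^2$. Therefore, for any scalar
potential,
\be
\Br_0\equiv\Br(\tau^-\to\mu^+e^-e^-)=\frac{{\cal B}_e}{4}\,
\frac{m_\mu^2m_\tau^2}{\Lambda^4}
=1.6\times10^{-11}\left(\frac{100~\text{GeV}}{\Lambda}\right)^4 .
\label{golden}
\ee
Every term in (\ref{Lambda}) is positive, so different scalars cannot cancel
in this amplitude. The Belle limit $\Br_0<1.5\times10^{-8}$~\cite{belle} gives
$\Lambda>18$~GeV.

The other channels depend on scalar mixing and mass splittings. In
Table~\ref{tab2} we evaluate them for an unmixed, degenerate doublet
$\Phi_\perp$, for which only $G_1$ is nonzero. In this limit the standard
one-loop formulae~\cite{loop}, with the neutral and charged scalars summed,
reduce to
\be
\frac{\Br(\ell_j\to\ell_i\gamma)}{\Br(\ell_j\to e\nu\bar\nu)}
=\frac{\alpha}{96\pi\Lambda^4}
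\left[4|(\hat N\hat N^\dagger)_{ij}|^2+|(\hat N^\dagger\hat N)_{ij}|^2\right].
\ee
By (\ref{Nhat}), the dominant entries are
$|(\hat N^\dagger\hat N)_{e\mu}|=\rho xm_\tau^2$,
$|(\hat N\hat N^\dagger)_{\mu\tau}|=2m_em_\tau$ and
$|(\hat N\hat N^\dagger)_{e\tau}|=2\rho m_em_\tau$.

\begin{table}[t]
\caption{\label{tab2}The $\tau$-singlet solution with $\rho=0.197$ and
$\Lambda=100$~GeV. The first row holds for any potential, and the others for
an unmixed, degenerate $\Phi_\perp$. Three-body decays are at tree level and
radiative decays at one loop. The limits are
from~\cite{belle,belle2,limits}.}
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Process&$\Br/\Br_0$&Br&Upper limit\\ \hline
$\tau^-\to\mu^+e^-e^-$&$1$&$1.6\times10^{-11}$&$1.5\times10^{-8}$\\
$\tau^-\to\mu^-e^-e^+$&$4x^2$&$1.5\times10^{-15}$&$1.6\times10^{-8}$\\
$\tau\to3e$&$9\rho^2x^2$&$1.3\times10^{-16}$&$2.5\times10^{-8}$\\
$\tau^-\to e^-\mu^-\mu^+$&$\rho^2x^2$&$1.4\times10^{-17}$&$2.7\times10^{-8}$\\
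$\mu\to3e$&$9\rho^2m_e^2/({\cal B}_em_\tau^2)$&$2.5\times10^{-18}$&$1.0\times10^{-12}$\\ \hline
$\mu\to e\gamma$&$\alpha\rho^2x^2m_\tau^2/(24\pi{\cal B}_em_\mu^2)$&$2.2\times10^{-18}$&$1.5\times10^{-13}$\\
$\tau\to\mu\gamma$&$2\alpha x^2/(3\pi)$&$5.7\times10^{-19}$&$4.2\times10^{-8}$\\
$\tau\to e\gamma$&$2\alpha\rho^2x^2/(3\pi)$&$2.2\times10^{-20}$&$3.3\times10^{-8}$\\ \hline
\end{tabular}
\end{center}
\end{table}

The last four rows are sensitive to higher orders. The photon penguin in
$\mu\to3e$ is enhanced by $m_\tau^2/m_\mu^2$ and can be comparable to the tree
amplitude. Two-loop diagrams~\cite{bz} may dominate the radiative decays. They
depend on the quark couplings and on the potential, and we have not computed
them. Neither effect contributes to (\ref{golden}).

\section{Muon anomalous magnetic moment}

Let $y^k=R_k\hat N/v_D$. At leading order in the lepton masses, the one-loop
contribution of the flavour changing neutral couplings is~\cite{loop}
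\be
\delta a_\mu=\sum_k\sum_{\ell=e,\tau}\frac{m_\mu}{16\pi^2M_{h_k}^2}
\left[\frac{m_\mu}{6}\left(|y^k_{\mu\ell}|^2+|y^k_{\ell\mu}|^2\right)
+m_\ell\,\mathrm{Re}\left(y^k_{\mu\ell}y^k_{\ell\mu}\right)L_{k\ell}\right],
\label{amu}
\ee
where $L_{k\ell}=\ln(M_{h_k}^2/m_\ell^2)-3/2$. The estimate of~\cite{mmp}
comes from the second term with $\ell=\tau$, for which
$|\hat N_{\mu\tau}\hat N_{\tau\mu}|\simeq m_\mu m_\tau$ in their solution.

In the $\tau$-singlet solution this product is only $\rho^2x^2m_\mu m_\tau$,
and the first term with $\ell=e$ dominates. For each $k$, the logarithmic
terms are smaller than it by a factor of at most
\be
6x^2\left[\rho^2\frac{m_\tau^2}{m_\mu^2}L_{k\tau}+2L_{ke}\right],
\ee
which does not exceed about $0.05$ for the values of $\rho$ in
Table~\ref{tab1} and scalar masses up to $100$~TeV. The leading term contains
the same sum over scalars as (\ref{Lambda}). To this accuracy, and for any
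potential,
\be
\delta a_\mu=\frac{m_\mu^4}{48\pi^2v^2\Lambda^2}
=\frac{m_\mu^3}{24\pi^2v^2m_\tau}
\sqrt{\frac{\Br(\tau^-\to\mu^+e^-e^-)}{{\cal B}_e}} .
\label{amurel}
\ee
The scalar masses, their mixing angles and $v_D$ have all dropped out of the
last expression. The prefactor of the square root is $9.2\times10^{-11}$, so
the Belle limit gives
\be
0<\delta a_\mu<3\times10^{-14}.
\ee
This is more than five thousand times smaller than the ceiling obtained
in~\cite{mmp} for the same class of diagrams. It is negligible compared with
the present difference between experiment and the Standard Model,
$(38\pm63)\times10^{-11}$~\cite{wp}. As in~\cite{mmp}, charged scalar loops
and flavour conserving loops are not part of this quantity.

\section{Conclusions}

The suppression of tree-level lepton flavour violation in the minimal
$S_3\times Z_2$ model does not depend on the choice
$\langle H_1\rangle=\langle H_2\rangle$. The sum rules (\ref{sum}) hold for
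every vacuum. Outside two small regions around the $Z_3$-preserving directions
they lead to the nearly optimal bounds (\ref{main}), and to the bounds
(\ref{taubound}) and (\ref{mubound}) for any scalar mixing.

The inverted spectrum and the very small reactor angle, on the other hand, are
properties of one solution. With the $\tau$ in the singlet and a slightly
complex vacuum, the same Yukawa and Majorana terms reproduce all six best-fit
oscillation parameters with normal ordering. The oscillation data then fix the
neutrino masses and the matrix of flavour changing couplings. The rate of
$\tau^-\to\mu^+e^-e^-$ is given by (\ref{golden}), and it determines the FCNC
contribution to the muon anomaly through (\ref{amurel}).

We have not fitted the quark sector, and it remains to be seen whether it
admits the same vacuum. If meson mixing requires scalars as heavy as
in~\cite{babu}, the decays will be far below present sensitivities unless
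$v_D\ll v$. The neutrino predictions do not depend on the scalar masses. A
firm bound $\sum m_i<0.08$~eV, or a violation of the relation between
$m_{\beta\beta}$ and $\delta$ given by (\ref{c1})--(\ref{c3}), would exclude
the solution at the present values of the mixing angles.

\end{document}
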